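\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,parskip,geometry}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\H{\mathcal{H}}
\newcommand\M{\mathcal{M}}
\newcommand\F{\mathcal{F}}
\newcommand\eps{\varepsilon}
\newcommand\sing{\textnormal{sing}}
\newcommand\Div{\operatorname{div}}
\newcommand\del{\partial}
\newcommand\sch{\mathsf{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Stable minimal hypersurfaces with branch sets of infinite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq4$ we construct a smooth metric on $B^{n+1}_1(0)$, arbitrarily close to the Euclidean one, and a two-sided stable minimal hypersurface whose non-immersed singular set has dimension $n-2$ but infinite $\H^{n-2}$-measure near the origin. It is a limit, along smoothly converging metrics, of stable minimal immersions whose singular sets have finite $\H^{n-2}$-measure. Thus the compactness conjecture for branched stable minimal immersions fails in the smooth Riemannian setting.
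\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and Main Theorems}

A regularity theory for stable minimal hypersurfaces usually begins with an assumption on the size of the singular set, and one wants that assumption to pass to limits. In the \emph{embedded} case it does. Schoen--Simon \cite{SS81} showed that a singular set of locally finite $\H^{n-2}$-measure has dimension at most $n-7$, and that the resulting class is compact under mass bounds, even if the ambient metric varies along the sequence. Wickramasekera \cite{Wic14} weakened the assumption to $\H^{n-1}(\sing(M))=0$.

For two-sided \emph{immersed} hypersurfaces, the curvature estimates of Schoen--Simon--Yau \cite{SSY75} were followed much later by the sheeting theorem of Bellettini \cite{Bel25} and the work of Hong--Li--Wang \cite{HLW24}. Building on these, Minter--Xiao \cite{MX26} proved that $\H^{n-2}(\sing(M))=0$ again implies the dimension bound $n-7$ and compactness. They left open the case $\H^{n-2}(\sing(M))>0$, in which branch points occur \cite{SW07}.

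The expected answer in that case was formulated by Bellettini \cite{Bel25}: two-sided stable minimal immersions whose singular sets have \emph{locally finite} $\H^{n-2}$-measure should form a compact class under mass bounds. Wang--Zhang \cite{WZ26} proved that the non-branch singularities of a limit have dimension at most $n-3$. They identified the one missing ingredient as the rectifiability and local finiteness of the branch set of a limiting multi-valued graph. Dimension bounds and rectifiability are known in several settings, by Simon--Wickramasekera \cite{SW16}, Krummel--Wickramasekera \cite{KW21}, Krummel--Minter--Wickramasekera \cite{KMW26} and Stanbury \cite{Sta26}. These results do not bound the measure of the whole branch set.

In this article we show that, for smooth metrics, local finiteness is false and the conjectured compactness fails with it. For an integral varifold $V$, let $\sing_*(V)$ be the set of points of the support near which $V$ is not a finite sum of smooth embedded minimal hypersurfaces.

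\begin{thmx}\label{thm:A}
Let $n\geq4$ and let $\mathcal G$ be a $C^\infty$ neighbourhood of the Euclidean metric on the closure of $B=B_1^{n+1}(0)$. There exist metrics $g_j\to g_\infty$ in $C^\infty$, all in $\mathcal G$, and for each $j\leq\infty$ a relatively closed set $S_j\subset B$ and a two-sided stable $g_j$-minimal hypersurface $M_j$, properly immersed in $B\setminus S_j$, such that:
\begin{enumerate}
\item[\textnormal{(i)}] $\sup_j\H^n(M_j)<\infty$, and $\H^{n-2}(S_j)<\infty$ for every $j<\infty$;
\item[\textnormal{(ii)}] $M_j$ converges as a varifold to the varifold $V$ of $M_\infty$;
\item[\textnormal{(iii)}] $S_\infty$ is a countable union of sets of finite $\H^{n-2}$-measure;
\item[\textnormal{(iv)}] $\H^{n-2}\big(\sing_*(V)\cap B^{n+1}_r(0)\big)=\infty$ for every $r>0$.
\end{enumerate}
Each $\overline{M}_j$ is the graph of a four-valued function, whose Lipschitz constant can be taken as small as we wish.
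\end{thmx}

By (iv), $V$ cannot be represented by any immersion whose singular set has locally finite $\H^{n-2}$-measure.

\begin{remark}
Theorem \ref{thm:A} does not decide the conjecture for the Euclidean metric, or for $n=3$. The hypersurface $M_\infty$ lives in one fixed smooth metric, but the metrics vary along the approximating sequence, as they may in \cite{SS81}. The theorem does show that a proof of the Euclidean conjecture cannot be stable under $C^\infty$-small changes of the metric.
\end{remark}

\begin{remark}
Frequency arguments do give finite measure for the set where \emph{all} sheets of a multi-valued function meet; see \cite{DMSV18} for Dirichlet minimisers. In our example the infinite measure is carried by branch points of density two, which accumulate at points of density four.
\end{remark}

The mechanism is the following. The difference of two nearby minimal graphs solves a linear elliptic equation, and unique continuation limits how often the graphs can branch into each other. However, one of the two graphs may be joined to a third sheet by a tiny branched neck. Seen from a distance, such a neck is a point source for the difference. Suitably chosen sources make the difference vanish to infinite order, and this leaves room for an unbounded amount of branching.

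The strategy of prescribing a hypersurface and then solving for a smooth metric is that of Simon \cite{Sim23}, who used it to produce wild singular sets of codimension at least eight in embedded stable hypersurfaces. Our necks come from thin obstacle problems, whose relation to two-valued minimal graphs is well known (cf.~\cite{FS20}). The strengths of the sources are chosen by the classical device, going back to Stieltjes, for producing measures whose moments all vanish.

\section{Preliminaries and Reductions}

We write points of $\R^5$ as $(X,t)$ with $X=(x,y)\in\R^2\times\R^2$, and write $\delta$ for the Euclidean metric. Theorem \ref{thm:A} reduces to the following statement about graphs.

\begin{thmx}[Reduced Statement]\label{thm:B}
For every $\eps>0$ there are $\rho>0$ and, for $N$ in an unbounded set of integers and for $N=\infty$, smooth metrics $g_N$ on $B^4_\rho\times(-1,1)$, $\eps$-Lipschitz functions $w_N,u_N$ on $B^4_\rho$ and relatively closed sets $\Gamma_N\subset B^4_\rho$, with the following properties. Let $V_N$ be the sum of the four graphs of $\pm w_N$ and $\pm u_N$.
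\begin{enumerate}
\item[\textnormal{(a)}] $g_N\to g_\infty$ in $C^\infty$, $|g_N(0)-\delta|\leq\eps$, and $V_N\to V_\infty$.
\item[\textnormal{(b)}] Over $B^4_\rho\setminus\Gamma_N$, the varifold $V_N$ is locally a sum of four smooth $g_N$-minimal graphs.
\item[\textnormal{(c)}] $\H^2(\Gamma_N)<\infty$ for $N<\infty$, and $\Gamma_\infty$ is $\sigma$-finite for $\H^2$.
\item[\textnormal{(d)}] For every $m\geq0$, the set $\sing_*(V_\infty\times\R^m)$ has infinite $\H^{2+m}$-measure in every neighbourhood of $0$.
\end{enumerate}
\end{thmx}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take the product with $\R^{n-4}$, and let $S_N$ be the part of the support which lies over $\Gamma_N\times\R^{n-4}$. By (b) and unique continuation, the germs of the sheets, repeated according to multiplicity, form a four-sheeted covering $M_N$ of the complement of $\Gamma_N\times\R^{n-4}$. It is properly immersed off $S_N$, and the upward normal makes it two-sided.

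To check stability, let $F(X,t,p)$ be the area integrand of graphs for $g_N$, and give $M_N$ the flat metric of the base. For $\zeta\in C^\infty_c(M_N)$, the second variation along $\zeta\del_t$ is
$$\int_{M_N}F_{pp}(\nabla\zeta,\nabla\zeta)+2\zeta F_{tp}\cdot\nabla\zeta+F_{tt}\zeta^2\ \geq\ \int_{M_N}c|\nabla\zeta|^2-C\zeta^2,$$
with $c,C>0$ independent of $N$. If $\zeta$ is supported in $\{|x_1|<r\}$, the identity $\int\zeta^2=-2\int x_1\zeta\,\del_{x_1}\zeta$ gives $\int\zeta^2\leq4r^2\int|\nabla\zeta|^2$. So $M_N$ is stable in $B^{n+1}_r(0)$ for small $r$. Now rescale this ball to unit size. If $\eps$ and then $r$ are small, the rescaled metrics lie in $\mathcal G$, and (i)--(iv) follow from (a)--(d).
\end{proof}

\subsection{Notation and quoted results}

Put $\mathbf a(p)=p/\sqrt{1+|p|^2}$ and $\M u=\Div\mathbf a(\nabla u)$. We use Scherk's solution of $\M u=0$,
$$\sch(x)=\log(\cos x_2/\cos x_1)=\tfrac12(x_1^2-x_2^2)+O(|x|^4).$$
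For a metric $g$, let $H_g[u]$ be the mean curvature of the graph of $u$, normalised so that $H_\delta[u]=\M u$. If $\nu$ is the upward $g$-unit normal, then in $\R^5$
\begin{equation}\label{E:conf}
\text{the graph of $u$ is minimal for $e^{2\varphi}g$}\iff H_g[u]=4\,\del_\nu\varphi .
\end{equation}

When one coordinate $z$ of $\R^d$ is singled out, we write $B'=B_1\cap\{z=0\}$ and $B^+=B_1\cap\{z>0\}$. Besides standard elliptic theory, we use three results.

\begin{enumerate}
\item[(T1)] (R\"uland--Shi \cite{RS17}.) Let $\zeta$ be even in $z$ and solve the thin obstacle problem for the Laplacian in $B_1$, with obstacle $\psi\in C^{1,1/4}(B')$. Then
$$\|\zeta\|_{C^{1,1/4}(\overline{B^+}\cap B_{1/2})}\leq C(\|\zeta\|_{L^\infty}+\|\psi\|_{C^{1,1/4}}).$$
\item[(T2)] (Simon--Wickramasekera \cite[Section 7]{SW16}.) Let $\{u_1,u_2\}$ be a two-valued function on $B_1$ with small $C^{1,\alpha}$ norm and stationary graph. Then $u_1+u_2\in C^{1,1}(B_{1/2})$. If $\mathsf d$ is the distance to $\partial B_1\cup\{u_1=u_2,\ \nabla u_1=\nabla u_2\}$, then on $B_{1/2}$ we have $|\nabla(u_2-u_1)|\leq C\mathsf d^{1/2}$ and $|\nabla^2(u_2-u_1)|\leq C\mathsf d^{-1/2}$.
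\item[(T3)] (Andreucci--Focardi \cite{AF24}, extending Focardi--Spadaro \cite{FS18,FS20}.) Let $A$ be symmetric, uniformly elliptic and Lipschitz on $\overline{B^+}$, with $Ae_z$ parallel to $e_z$ on $B'$. Suppose $\Div(A\nabla w)=0$ in $B^+$, and that $w\geq0$, $A\nabla w\cdot e_z\leq0$ and $w\,A\nabla w\cdot e_z=0$ on $B'$. Then the boundary in $B'$ of $\{w=0\}\cap B'$ has locally finite $\H^{d-2}$-measure.
\end{enumerate}

The construction has a large starting index $k_0$ and a truncation index $N\geq k_0$. A family of functions is \emph{bounded} if, for each $j$, its $C^j$ norms are bounded independently of $N$. Most objects are attached to an index $k\in[k_0,N]$. We call them \emph{negligible} if there is $c>0$ such that, for each $j$, their $C^j$ norms are at most $C_je^{-ck}$, with $c$ and $C_j$ independent of all parameters. Negligibility is unaffected by multiplying or rescaling by powers of $k$. Since $k\geq k_0$, we may always assume that $k$ is large.

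\subsection{Overview of the proof}

The sheets $\pm w_N$ are very close to $\{t=0\}$, and the sheets $\pm u_N$ are very close to the saddles $\pm\sch$. All four nearly touch along the plane $\{x=0\}$.

Part \ref{part:tools} provides the tools. Section \ref{sec:membrane} produces exact branched Euclidean solutions, and Section \ref{sec:metric} turns approximate solutions into exact ones by changing the metric.

Part \ref{part:construction} contains the construction. In Section \ref{sec:model} we write down an almost harmonic function $W$ with poles on $\{x=0\}$. At distance about $k^{-2}$ from the line $Z=\{x=0,\ y_1=0\}$ it is exponentially small in $k$, and the graphs of $\pm W$ are almost tangent along a set of area about $1/k$. In Section \ref{sec:necks} each pole is replaced by a neck joining $W$ to $\sch$. In Section \ref{sec:conclusion} the tangencies are opened into branch sets. The divergence of $\sum1/k$ then gives Theorem \ref{thm:B}(d).

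\part{Necks and Metrics}\label{part:tools}

\section{A Two-Membrane Problem}\label{sec:membrane}

\begin{lemma}\label{lemma:membrane}
Let $d\in\{3,4\}$. There is $\delta_0>0$ such that the following holds. Let $U_1,U_2$ solve $\M U_i=0$ on $\overline{B_1}\subset\R^d$, be even in $z$, and satisfy $\|U_i\|_{C^2}\leq\delta_0$. Suppose $D=U_2-U_1$ is positive on $\overline{B'}\setminus B_{1/8}$, and put $h=\max_{B'}(-D)_+$.

Then there are unique Lipschitz functions $u_1,u_2$, even in $z$, with $u_i=U_i$ on $\del B_1$ and $u_1\leq u_2$ on $B'$, such that
$$\M u_1=\mu,\qquad \M u_2=-\mu$$
for a measure $\mu\geq0$ supported on $\mathcal C=B'\cap\{u_1=u_2\}$. Moreover:
\begin{enumerate}
\item[\textnormal{(a)}] $0\leq U_1-u_1\leq h$, $0\leq u_2-U_2\leq h$, and $\mathcal C\subset\{D\leq0\}$. We have $|\nabla(u_i-U_i)|\leq Ch^{1/5}$, and $\|u_i-U_i\|_{C^j(K)}\leq C_{j,K}h$ for compact $K\subset B_1\setminus\overline{B_{1/8}}$.
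\item[\textnormal{(b)}] Let $\Gamma$ be the boundary of $\mathcal C$ in $B'$. Over $B_1\setminus\Gamma$, the two graphs together form locally a sum of two smooth minimal graphs. Also $\H^{d-2}(\Gamma)<\infty$.
\item[\textnormal{(c)}] The $u_i$ depend continuously in $C^1(\overline{B^+})$ on the $U_i\in C^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1:} \emph{Existence.} Put $\mathbf n(p)=p-\mathbf a(p)=O(|p|^3)$. Fix a smooth $\beta\geq0$ which vanishes on $B_{1/8}$ and equals $1$ outside $B_{1/4}$, and put $\psi=-D-\delta_0\beta$. For a constant $K$, let $\mathcal K$ be the set of pairs $(v_1,v_2)$ which are even in $z$, vanish on $\del B_1$, and satisfy
$$\|v_i\|_{C^{1,1/4}(\overline{B^+})}\leq K\delta_0,\qquad \del_zv_i=0\ \text{ on }B'\setminus B_{1/2}.$$
This set is convex, and compact in $H^1$.

Given such a pair, put $\mathbf F_i=\mathbf n(\nabla U_i+\nabla v_i)-\mathbf n(\nabla U_i)$, and solve $\Delta f_i=\Div\mathbf F_i$ in $H^1_0(B_1)$. The field $\mathbf F_i$ is H\"older continuous on each closed half-ball, and also across $B'$ outside $B_{1/2}$. Schauder estimates therefore give $\|f_i\|_{C^{1,1/4}(\overline{B^+})}\leq C(K\delta_0)^3$.

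Let $\zeta\in H^1_0(B_1)$ solve the thin obstacle problem with obstacle $\psi-f_2+f_1$. It is superharmonic, and so non-negative. For small $\delta_0$ the obstacle is negative outside $B_{1/4}$, so $\zeta$ is harmonic there. By the maximum principle and (T1),
$$\|\zeta\|_{C^{1,1/4}(\overline{B^+})}\leq C\delta_0+C(K\delta_0)^3 .$$
If we choose $K$ large and then $\delta_0$ small, the map $(v_1,v_2)\mapsto(f_1-\zeta/2,\ f_2+\zeta/2)$ sends $\mathcal K$ to itself. It is continuous in $H^1$, so it has a fixed point.

For the fixed point put $u_i=U_i+v_i$ and $\mu=-\Delta\zeta/2$. Then $\M u_1=\mu=-\M u_2$. Also $v_2-v_1\geq\psi$ on $B'$, with equality on the support of $\mu$. By comparison, $v_1\leq0\leq v_2$. Hence $\mu$ is supported in $\{D\leq0\}\subset B_{1/8}$, where $\psi=-D$, and $u_1\leq u_2$ on all of $B'$.

\textbf{Step 2:} \emph{Uniqueness and estimates.} For a second solution $(u_1',u_2',\mu')$ we have
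$$\sum_i\int\big(\mathbf a(\nabla u_i)-\mathbf a(\nabla u_i')\big)\cdot\nabla(u_i-u_i')=-\int(u_2'-u_1')\,d\mu-\int(u_2-u_1)\,d\mu'\leq0 .$$
Strict monotonicity of $\mathbf a$ gives uniqueness, and (c) follows by compactness. On $\mathcal C$ we have $v_2-v_1=-D\leq h$, so $|v_i|\leq h$ everywhere by the maximum principle. The rest of (a) follows from interpolation with the $C^{1,1/4}$ bound and from interior estimates.

\textbf{Step 3:} \emph{Structure.} Take derivatives on $B'$ from the side $z>0$. The equations say that
$$\mathbf a(\nabla u_1)\cdot e_z=-\mathbf a(\nabla u_2)\cdot e_z\geq0\quad\text{on }B',$$
and that both sides vanish off $\mathcal C$. On $\mathcal C$ the tangential derivatives of $u_1$ and $u_2$ agree, and so $\del_zu_1=-\del_zu_2$ there.

Near an interior point of $\mathcal C$, the function equal to $u_1$ for $z\geq0$ and to $u_2$ for $z\leq0$ is therefore a $C^1$ weak solution, and so is smooth. The same holds with the indices exchanged. Off $\mathcal C$ each $u_i$ is smooth. This proves the first claim in (b). The same matching shows that $\{u_1,u_2\}$ is a two-valued $C^{1,1/4}$ function. Its graph is stationary, because the conormals over $B'$ cancel in pairs.

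Put $w=u_2-u_1$, $s=(u_1+u_2)/2$ and
$$A=\int_{-1/2}^{1/2}D\mathbf a(\nabla s+\tau\nabla w)\,d\tau .$$
Then $w$ satisfies the equation and boundary conditions of (T3). On $B'$ we have $\del_zs=0$, and either $\del_zw=0$ or $\nabla w$ is parallel to $e_z$. In both cases $Ae_z$ is parallel to $e_z$. Since $A$ is even in $\nabla w$, we have $|\nabla A|\leq C|\nabla^2s|+C|\nabla w||\nabla^2w|$ in $B^+$, which is bounded on $B_{1/2}$ by (T2). Thus (T3) applies, and $\H^{d-2}(\Gamma)<\infty$.
\end{proof}

\section{Choosing the Metric}\label{sec:metric}

The first lemma converts a linear equation into the minimal surface equation. It needs no lower bound on $w$ or $\nabla w$.

\begin{lemma}\label{lemma:linear}
Suppose $\Div(A\nabla w)=bw$ on an open subset of $\R^4$, where $w,b,A$ are smooth and $A$ is symmetric and positive. Let $\lambda>0$ be the root of
$$\lambda^2(\det A)(1+\lambda A\nabla w\cdot\nabla w)=1 .$$
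Put $\gamma=(\lambda A)^{-1}$, $v=(1+\lambda A\nabla w\cdot\nabla w)^{1/2}$ and
$$G[w,A,b]=\exp\Big(\frac{b\,(t^2-w^2)}{4v\sqrt{\det\gamma}}\Big)(\gamma+dt^2).$$
Then the graphs of $\pm w$ are minimal for $G[w,A,b]$. This metric is even in $t$ and depends smoothly on $(w,\nabla w,A,b)$. It equals $\delta$ wherever $b=0$ and $A=(1+|\nabla w|^2)^{-1/2}I$.
\end{lemma}

\begin{proof}
The choice of $\lambda$ gives $\sqrt{\det\gamma}\,\gamma^{-1}=vA$. In the metric $\gamma+dt^2$, the graph of $w$ therefore has mean curvature $bw/\sqrt{\det\gamma}$. For $\varphi=\theta(X)(t^2-w^2)$ we have $\del_\nu\varphi=2\theta wv$ on this graph, so \eqref{E:conf} gives the first claim. For the last claim, note that $\lambda=(1+|\nabla w|^2)^{1/2}$ in that case.
\end{proof}

The second lemma adds the saddle sheets without disturbing $\pm w$. Let $\Omega=\{|x|<r_0,\ |y_1|<r_0\}$ with $r_0\leq1/10$. Let $O\subset\Omega$ be an open set, possibly depending on $N$, such that $(0,y)\in O$ whenever $(x,y)\in O$.

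\begin{lemma}\label{lemma:saddle}
There is $\eps_1>0$ such that the following holds. Let $g$ be a bounded family of metrics on $\Omega\times(-1,1)$, even in $t$. Let $w,u,f$ be bounded families of functions on $\Omega$, with $w$ and $u$ even in $x$, such that $f=H_g[u]$ outside $O$ and $f=0$ in $O$. Suppose that
$$\|g-\delta\|_{C^0}+\|w\|_{C^2}+\|u-\sch\|_{C^2}+\|f\|_{C^0}\leq\eps_1 .$$
Then, on $\{|x|<r_1\}$ for some $r_1>0$ independent of $N$, there are bounded families $\tilde u(X)$ and $\varphi(X,t)$ such that:
\begin{enumerate}
\item[\textnormal{(a)}] $\tilde u=u$ and $\varphi=0$ over $O$, and $|\tilde u-u|\leq|x|^2/10$;
\item[\textnormal{(b)}] the graphs of $\pm\tilde u$ are minimal for $e^{2\varphi}g$ over the complement of $O$;
\item[\textnormal{(c)}] $\varphi$ and $\nabla\varphi$ vanish on the graphs of $\pm w$;
\item[\textnormal{(d)}] $\varphi=0$ wherever $|t^2-\tilde u^2|\geq|x|^5$.
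\end{enumerate}
\end{lemma}

\begin{proof}
Write $H_g[u]=a^{ij}(X,u,\nabla u)u_{ij}+b(X,u,\nabla u)$. We shall repeatedly replace $u$ by $u+v$, where $v=0$ on $O$, and $f$ by $f+H_g[u+v]-H_g[u]$. This preserves the relation between $u$ and $f$.

Let $\F$ be the class of bounded families which vanish on $O$ and vanish to infinite order on $\{x=0\}$. By Taylor's theorem, every derivative of a member of $\F$ is $O(|x|^m)$ for all $m$, uniformly in $N$. So $\F$ is closed under multiplication by functions which are smooth on $\{x\neq0\}$ and whose derivatives are bounded by powers of $1/|x|$.

\textbf{Step 1:} \emph{Correction along $\{x=0\}$.} Suppose $f=O(|x|^m)$, and let $v_{m+2}$ be a homogeneous polynomial of degree $m+2$ in $x$, with coefficients depending on $y$. Adding it to $u$ changes $f$ by
$$\sum_{i,j\leq2}a^{ij}|_{x=0}\,\del_{x_i}\del_{x_j}v_{m+2}+O(|x|^{m+1}).$$
Since $a^{11}>0$, there is exactly one $v_{m+2}$ divisible by $x_1^2$ which cancels the terms of degree $m$ in $f$. By induction on $m\geq0$ we obtain polynomials $v_2,v_3,\dotsc$ with bounded coefficients. These vanish whenever $(0,y)\in O$, and the coefficient of $v_2$ is $O(\eps_1)$.

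As in Borel's lemma, put $v=v_2+\sum_{m\geq3}\chi(\lambda_mx)v_m$, where $\chi$ is a cut-off equal to $1$ near $0$. If the $\lambda_m$ grow fast enough, independently of $N$, then $v$ is bounded and $|\nabla_xv|\leq|x|/10$. After adding $v$ to $u$, we have $f\in\F$.

\textbf{Step 2:} \emph{Correction along the crossings.} Put $d_1=u$, $d_2=u-w$ and $d_3=u+w$. We have $|\nabla\sch|\geq|x|$, and $\nabla_xw$ and $\nabla_x(u-\sch)$ vanish on $\{x=0\}$. Hence $|\nabla d_i|\geq|x|/2$. Suppose that
$$f\in d_1^{m_1}d_2^{m_2}d_3^{m_3}\F .$$
Fix $l\in\{1,2,3\}$, and add to $u$ the function
$$v=-\frac{d_l^2\,f}{(m_l+2)(m_l+1)\,a^{ij}\del_id_l\,\del_jd_l}\in\F .$$
The term of $a^{ij}v_{ij}$ in which both derivatives fall on the factor $d_l^{m_l+2}$, and lower its power by two, equals $-f$. All other terms of $H_g[u+v]-H_g[u]$ lie in
$$d_l^{m_l+1}\prod_{i\neq l}d_i^{(m_i-2)_+}\,\F .$$
This includes the nonlinear terms, since each of them contains a factor $v$ or $\nabla v$.

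If $i=l$ or $m_i\geq1$, the correction multiplies $d_i$ by $1+\theta_i$ with $\theta_i\in\F$. After shrinking $r_1$, this factor is at least $1/2$, and the lower bounds on $|\nabla d_i|$ persist. So one correction raises $m_l$ by one and lowers the other exponents by at most two. In finitely many steps we pass through the exponents
$$(0,0,0),\quad(17,0,0),\quad(5,6,0),\quad(1,2,2).$$
Call the resulting function $\tilde u$. Then $f=\tilde u\,(\tilde u^2-w^2)^2\theta$ with $\theta\in\F$, and $|\tilde u-u|\leq|x|^2/10$ if $r_1$ is small.

\textbf{Step 3:} \emph{The conformal factor.} Let $\chi$ be supported in $(-1,1)$ and equal to $1$ near $0$. Let $\omega(X)>0$ be the value of $\del_\nu(t-\tilde u)$ on the graph of $\tilde u$. Put
$$\varphi=\frac{\theta}{8\omega}\,(t^2-\tilde u^2)(t^2-w^2)^2\,\chi\Big(\frac{t^2-\tilde u^2}{|x|^5}\Big).$$
This is a bounded family because $\theta\in\F$. On the graph of $\tilde u$ we have $4\del_\nu\varphi=f$. So (b) follows from \eqref{E:conf} and evenness in $t$. The other claims are immediate.
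\end{proof}

\part{The Construction}\label{part:construction}

\section{The Model Function}\label{sec:model}

\subsection{Line sources}

Write $X'=(x,y_1)\in\R^3$. For $k\geq0$ put
$$a_k=\pi(k+\tfrac12),\qquad \tau_k=a_k^{-2},\qquad p_k=(0,\tau_k),\qquad q_k=\frac{2(-1)^{k+1}e^{-k_0}}{a_k\cosh a_k}.$$
Thus $e^{-5k}\leq|q_k|\leq e^{-3k}$ for $k\geq k_0$. Define
$$W_N=\sum_{k=0}^Nq_k\Big(\frac1{|X'-p_k|}-\frac1{|X'+p_k|}\Big).$$
We work in $\Omega=\{|x|<r_0,\ |y_1|<r_0\}$ with $r_0=(\tau_{k_0}+\tau_{k_0-1})/2$, which contains only the poles with $k\geq k_0$.

The next lemma is the cancellation on which the example rests. Near each pole, the much stronger earlier poles are almost invisible.

\begin{lemma}\label{lemma:dominance}
There is $c_0>0$ such that, with $\sigma_k=c_0a_k^{-3}$ and $k_0\leq k\leq N$,
$$\Big|W_N-\frac{q_k}{|X'-p_k|}\Big|\leq\frac{|q_k|}{10\,\sigma_k}\qquad\text{on }\{|X'-p_k|<2\sigma_k\}.$$
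\end{lemma}

\begin{proof}
The even entire function $E(\zeta)=\cos\sqrt\zeta\,\cosh\sqrt\zeta$ has simple zeros at $\pm a_l^2$, and $1/E$ tends to zero uniformly on the circles $|\zeta|=(\pi j)^2$. Its partial fraction expansion, evaluated at $\zeta=1/s$, reads
\begin{equation}\label{E:fractions}
\sum_{l\geq0}q_l\Big(\frac1{\tau_l-s}-\frac1{\tau_l+s}\Big)=\frac{e^{-k_0}}{s\,E(1/s)} .
\end{equation}
Let $R=W_N-q_k/|X'-p_k|$. By \eqref{E:fractions}, for real $s$ near $\tau_k$,
$$R(0,s)=\frac{e^{-k_0}}{s\,E(1/s)}-\sum_{l\geq k}\frac{q_l}{\tau_l-s}+\sum_{k<l\leq N}\frac{q_l}{s-\tau_l}+\sum_{l>N}\frac{q_l}{\tau_l+s}.$$
The right-hand side is holomorphic on the complex disc $|s-\tau_k|\leq a_k^{-3}$, because the poles at $\tau_k$ cancel and $\tau_k-\tau_{k\pm1}\sim\pm2\pi a_k^{-3}$.

On the boundary circle we have $|s^{-1/2}-a_k|=\frac12+o(1)$, and so $|E(1/s)|\geq ce^{a_k}$. The three sums involve only $l\geq k$, and $|q_l|$ decays geometrically. Hence $|R(0,s)|\leq C|q_k|a_k^3$ on the circle, and so on the disc. Since $R$ is harmonic and axially symmetric,
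$$R(x,y_1)=\frac1\pi\int_0^\pi R(0,\,y_1+i|x|\cos\vartheta)\,d\vartheta .$$
So the same bound holds for $|X'-p_k|<a_k^{-3}$. Now take $c_0$ small.
\end{proof}

\subsection{Arrays of point sources}

Fix $k\in[k_0,N]$. Put $\Lambda=k^5$ and $L=\Lambda\sigma_k/4$, so that $L$ is comparable to $k^2$. We use the coordinates
$$\hat x=\Lambda x,\qquad \eta=\Lambda\,(y_1-\tau_k-\sigma_k/2,\ y_2).$$
Define
$$\varpi(\eta)=\cos\eta_1\cos3\eta_2-\cos3\eta_1\cos\eta_2=4(\eta_1^2-\eta_2^2)+O(|\eta|^4),$$
$$P_k=e^{-k}\sum_{m\in\frac\pi4\Z^2,\ |m_1|\leq L/4}\frac{\varpi(m)}{|\hat x|^2+|\eta-m|^2}.$$
This function is harmonic away from its poles, and is even and $2\pi$-periodic in $\eta_2$.

In each row $\{m_1=\text{const}\}$ the charges have mean zero. Expanding in a Fourier series in $\eta_2$, we see that the sum over one row is $O(e^{-s})$ at distance $s\geq1$ from that row, and so are its derivatives.

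If we include all rows, Poisson summation expresses the sum through the modes $K_0(|\kappa||\hat x|)e^{i\kappa\cdot\eta}$, where $K_0$ is the modified Bessel function. Here $\kappa$ is congruent modulo $8\Z^2$ to $(\pm1,\pm3)$ or $(\pm3,\pm1)$. The modes with $|\kappa|=\sqrt{10}$ add up to $\frac{32}\pi K_0(\sqrt{10}|\hat x|)\varpi(\eta)$, and all others have $|\kappa|\geq\sqrt{26}$.

Let $\chi_k$ be a standard radial cut-off in $(\hat x,\eta_1)$, equal to $1$ on the ball of radius $L/2$ and supported in the ball of radius $L$. Its support lies in $\{\sigma_k/4<|X'-p_k|<3\sigma_k/4\}$. Set
$$W=W_N+\sum_{k=k_0}^N\chi_kP_k .$$
The poles of $W$ in $\Omega$ are the lines $\{X'=\pm p_k\}$, for which we set $d=3$, and the lattice points with $\varpi(m)\neq0$, for which we set $d=4$. When $d=3$ we suppress the variable $y_2$, so that a ``ball'' is a ball times a line.

\begin{lemma}\label{lemma:model}
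There are disjoint balls $B_p$ centred at the poles $p$, with radii $r_p\in[k^{-6},k^{-2}]$, such that:
\begin{enumerate}
\item[\textnormal{(a)}] On $B_2\subset\R^d$ we have $r_p^{-1}W(p+r_pX)=\pm q|X|^{2-d}+R$, where $e^{-5k}\leq q\leq e^{-k/2}$. The function $R$ is harmonic, is even in $x_1$ and in $x_2$, and satisfies $|R|\leq q/10$.
\item[\textnormal{(b)}] Away from the poles, $\Delta W=b_0W$, where $b_0$ is negligible and supported in $\bigcup_k\operatorname{spt}\nabla\chi_k$. Outside $\bigcup_p\frac14B_p$ we have $|\nabla^jW|\leq C_je^{-k_0/2}$.
\item[\textnormal{(c)}] On $\{k/20\leq|\hat x|\leq k/5,\ |\eta_1|\leq L/8\}$, the function $W$ is harmonic, is even and $2\pi$-periodic in $\eta_2$, and
$$W=\tfrac{32}\pi e^{-k}K_0(\sqrt{10}|\hat x|)\,\big(\varpi(\eta)+\textnormal{negligible}\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
For a line source take $r_p=\sigma_k/8$. Then (a) follows from Lemma \ref{lemma:dominance}, since $W_N$ is odd in $y_1$. Near a point source, the regular part of $e^kW$ is uniformly bounded, by the decay of the rows and Lemma \ref{lemma:dominance}. The non-zero values of $\varpi$ on the lattice form a finite set. So (a) holds with $r_p$ a small fixed multiple of $1/\Lambda$.

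On $\operatorname{spt}\nabla\chi_k$, every derivative of $P_k$ is $O(e^{-ck^2})$. By Lemma \ref{lemma:dominance}, $|W_N|$ is comparable to $|q_k|/\sigma_k$ there, and each derivative of $W_N/q_k$ is bounded by a power of $k$. So $b_0=\Delta(\chi_kP_k)/W$ is negligible. The bound on $\nabla^jW$ follows by estimating each term separately, since $\sum_l|q_l|\sigma_l^{-j-1}\leq C_je^{-k_0}$.

In (c), the prefactor is at least $e^{-1.7k}$. The function $W_N$ contributes $e^{-3k}$ times a power of $k$, and the missing rows contribute $O(e^{-ck^2})$. The higher modes are smaller than the prefactor by a factor $e^{-ck}$. The same bounds hold for all derivatives.
\end{proof}

\section{Replacing the Poles by Necks}\label{sec:necks}

Fix a pole $p$, and rescale both $X$ and $t$ by $r_p$ about $(p,0)$. Write $\widehat W$ and $\widehat\sch$ for the rescaled functions. The isometry $(x_1,x_2,t)\mapsto(x_2,x_1,-t)$ preserves the graph of $\sch$ and changes the sign of $W$. So we may assume that $\widehat W=R-q|X|^{2-d}$. We take $z=x_2$.

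\begin{lemma}\label{lemma:neck}
There is a solution $(u_1,u_2)$ given by Lemma \ref{lemma:membrane}, even in $x_1$ and in $x_2$, such that $(u_1-\widehat W)/q$ and $u_2-\widehat\sch$ are negligible on $B_{7/8}\setminus B_{1/4}$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} \emph{The data.} Let $U_1$ solve the minimal surface equation in $B_1$ with boundary values $R-q$. Since the data are small, $U_1=R-q+O(q^3)$ in every $C^j$.

Put $\eps=q^{1/12}$ and $Q=|y|^2-(d-2)x_2^2$, which is harmonic. Let $U$ solve the minimal surface equation with boundary values $\widehat\sch+\eps Q$. Since $\M\widehat\sch=0$ and $\widehat\sch=O(r_p)$, we have $U=\widehat\sch+\eps Q+O(\eps r_p^2)$ in every $C^j$. By symmetry, $\nabla U(0)=0$.

On $B'$ the Hessian of $U-U_1$ lies between $\eps I$ and $I$. So this function attains its minimum over $B'$ at a point $X_*$ with $|X_*|\leq Cq/\eps$, and the minimum is $O(\eps)$. For $0\leq h\leq q^{1/3}$, let $U_2$ be the vertical translate of $U$ for which $D=U_2-U_1$ has minimum $-h$ on $B'$. Then
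$$B'\cap\{D\leq0\}\subset B_\ell,\qquad \ell=Cq^{1/8}.$$
Let $(u_1,u_2,\mu)$ be given by Lemma \ref{lemma:membrane}. By uniqueness the $u_i$ are even in $x_1$. By Lemma \ref{lemma:membrane}(a), $u_2-\widehat\sch$ is negligible on the annulus for any such $h$.

\textbf{Step 2:} \emph{Choosing $h$.} The functions $\zeta_1=U_1-u_1$ and $\zeta_2=u_2-U_2$ vanish on $\del B_1$. They satisfy $-\Div(A_i\nabla\zeta_i)=\mu$, where $A_i$ is the mean of $D\mathbf a$ on the segment from $\nabla u_i$ to $\nabla U_i$. On $B'$ we have $\zeta_1+\zeta_2\geq-D$, with equality on the support of $\mu$. In particular $\zeta_1+\zeta_2\geq h/2$ on a $(d-1)$-dimensional disc of radius $c\sqrt h$ about $X_*$. This disc has capacity $ch^{(d-2)/2}$, and so
$$ch^{2}h^{(d-2)/2}\leq\sum_i\int A_i\nabla\zeta_i\cdot\nabla\zeta_i=\int(\zeta_1+\zeta_2)\,d\mu\leq h\,\mu(B_1).$$
Thus $\mu(B_1)\geq cq^{2/3}$ when $h=q^{1/3}$, while $\mu=0$ when $h=0$.

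Let $G=|X|^{2-d}-1$, so that $-\Delta G$ is a point mass of some weight $c_d>0$. By Lemma \ref{lemma:membrane}(c), $\mu(B_1)$ depends continuously on $h$. We may therefore fix $h$ so that $\mu(B_1)=c_dq$.

\textbf{Step 3:} \emph{The far field.} By Lemma \ref{lemma:membrane}(a), $|A_1-I|\leq Cq^{2/15}$. Write the equation for $\zeta_1$ as
$$-\Delta\zeta_1=\mu+\Div\big((A_1-I)\nabla\zeta_1\big),$$
and fix $1<r<d/(d-1)$. The Calder\'on--Zygmund estimate gives first $\|\nabla\zeta_1\|_{L^r}\leq Cq$. It then shows that $\zeta_1$ differs from the Green potential of $\mu$ by $O(q^{1+2/15})$ in $L^r$. Since $\mu$ is supported in $B_\ell$, this potential equals $qG+O(q\ell)$ outside $B_{1/8}$.

On compact subsets of $B_1\setminus\overline{B_{1/8}}$, the matrix $A_1-I$ is negligible. Interior estimates now show that $(\zeta_1-qG)/q$ is negligible on $B_{7/8}\setminus B_{1/4}$. Finally, $u_1-\widehat W=(qG-\zeta_1)+O(q^3)$.
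\end{proof}

We now glue in the necks. Fix a radial cut-off $\chi$, equal to $1$ on $B_{1/2}$ and supported in $B_{3/4}$. In the rescaled ball $B_p$ put
$$w=\chi u_1+(1-\chi)\widehat W,\qquad u=\chi u_2+(1-\chi)\widehat\sch,\qquad A=\Big(\frac{\chi}{\sqrt{1+|\nabla w|^2}}+1-\chi\Big)I .$$
On $B_{1/2}\setminus B_{1/4}$ we have $\Div(A\nabla w)=\M u_1=0$. On $B_1\setminus B_{1/2}$, Lemma \ref{lemma:neck} shows that $\Div(A\nabla w)/q$ is negligible, while $|w|\geq q/2$ and $w/q$ has bounded derivatives. Hence $\Div(A\nabla w)=bw$, with $b$ negligible and supported in $\overline{B_{3/4}}\setminus B_{1/2}$. Outside the balls $B_p$ we put $w=W$, $u=\sch$, $A=I$ and $b=b_0$.

Let $O=\bigcup_p\frac12B_p$. Define $g^{(1)}=G[w,A,b]$ outside $\bigcup_p\frac14B_p$, and $g^{(1)}=\delta$ over $O$. By Lemma \ref{lemma:linear} the two definitions agree on the overlap, and the graphs of $\pm w$ are $g^{(1)}$-minimal outside $O$.

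Let $\bar w$ and $\bar u-\sch$ be obtained by multiplying $w$ and $u-\sch$ by radial cut-offs which vanish on each $\frac14B_p$ and equal $1$ outside $\bigcup_p\frac13B_p$. Let $f$ equal $H_{g^{(1)}}[\bar u]$ outside $O$ and zero in $O$. This function is smooth, because $\M u=0$ on $\frac12B_p\setminus\frac14B_p$. By Lemmas \ref{lemma:model} and \ref{lemma:neck},
\begin{equation}\label{E:small}
\|g^{(1)}-\delta\|_{C^j}+\|\bar w\|_{C^j}+\|\bar u-\sch\|_{C^j}+\|f\|_{C^j}\leq C_je^{-ck_0}.
\end{equation}

Fix $k_0$ large, and apply Lemma \ref{lemma:saddle} to $g^{(1)},\bar w,\bar u,f$. On $\{|x|<r_1\}$ we obtain $\tilde u$ and a bounded family of metrics $g^{(2)}=e^{2\varphi}g^{(1)}$. Let $u_N$ equal $\tilde u$ outside $O$ and $u$ in $O$.

Outside $O$, the four graphs of $\pm w$ and $\pm u_N$ are smooth and $g^{(2)}$-minimal. Over each $\frac12B_p$ the metric is Euclidean, and the four graphs consist of a solution from Lemma \ref{lemma:membrane} and its reflection in $\{t=0\}$.

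\section{Opening the Tangencies and Conclusion}\label{sec:conclusion}

Fix $k\leq N$, large enough that the support of $\chi_k$ lies in $\{|x|<r_1\}$. A \emph{cell} of index $k$ is a ball of radius $4r_2$ in the coordinates $(\hat x,\eta)$, where $r_2$ is a small absolute constant, whose centre $(\hat x_0,\eta_0)$ satisfies
$$\hat x_0\in\Z^2,\quad \tfrac k{10}\leq|\hat x_0|\leq\tfrac k6,\quad|\arg\hat x_0|\leq\tfrac\pi8,\qquad \eta_0\in2\pi\Z^2,\quad|\eta_{0,1}|\leq\tfrac L{10}.$$
The cells are disjoint from each other and from the balls $B_p$. On a cell we have $w=W$, $A=I$ and $b=0$.

On a cell we also have $u_N\geq|x|^2/5\geq ck^{-8}$, by Lemma \ref{lemma:saddle}(a). So by Lemma \ref{lemma:saddle}(d), for large $k$,
\begin{equation}\label{E:slab}
\text{over a cell, the slab $\{|t|\leq2k^{-9}\}$ misses the graphs of $\pm u_N$, and $g^{(2)}=g^{(1)}$ on it.}
\end{equation}
We discard the finitely many $k$ for which this fails.

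Rescale $X$ and $t$ so that the cell becomes $B_4$, with coordinates $Y=(\xi,s,z)\in\R^2\times\R\times\R$. Here $\xi$, $s$ and $z$ correspond to $x$, $y_1$ and $y_2$. By Lemma \ref{lemma:model}(c), $W$ becomes a harmonic function $\widehat W$, even in $z$, with
$$\widehat W=a\,(\Theta+\text{negligible}),\qquad \Theta=\kappa(\xi)\,\frac{\varpi(r_2s,r_2z)}{4r_2^2},\qquad\kappa(\xi)=\frac{K_0(\sqrt{10}\,|\hat x_0+r_2\xi|)}{K_0(\sqrt{10}\,|\hat x_0|)}.$$
The constant $a$ lies in $[e^{-2k},e^{-k}]$, and neither $a$ nor $\Theta$ depends on $N$. The function $\Theta$ is harmonic and has uniformly bounded derivatives. If $r_2$ is small, it is close to $s^2-z^2$ in $C^3(B_4)$. Moreover $|\nabla^j\kappa|\leq C_jr_2^j$, and on $\{z=0\}$
$$\Theta=\kappa(\xi)\,r_2^{-2}\cos(r_2s)\sin^2(r_2s)\geq s^2/2 .$$

Put $\eps=a^{1/2}$. Let $U$ solve the minimal surface equation in $B_1$, with boundary values given by the harmonic function $a\big(\Theta+\eps(|\xi|^2-2z^2-\frac1{400})\big)$. Then
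\begin{equation}\label{E:U}
U/a=\Theta+\eps\big(|\xi|^2-2z^2-\tfrac1{400}\big)+O(a^2)\quad\text{in every }C^j.
\end{equation}
In particular $U>0$ on $\overline{B'}\setminus B_{1/8}$. Apply Lemma \ref{lemma:membrane} with $U_1=-U$ and $U_2=U$, so that $h\leq C\eps a$. By uniqueness the solution has the form $(-v,v)$. It does not depend on $N$.

\begin{lemma}\label{lemma:branch}
There is an absolute constant $\rho_1>0$ such that, whenever $|\xi|\leq\rho_1$, the segment $\{(\xi,s,0):|s|\leq\frac14\}$ contains a point at which $v=0$ and near which $v^2$ is not real analytic.
\end{lemma}

\begin{proof}
We claim that $v(Y_*)=0$ whenever $Y_*=(\xi_*,s_*,0)$ with $|\xi_*|\leq\rho_1$ and $|s_*|\leq\rho_1\eps$. Let $\ell(\xi,s)$ be the affine function tangent to $U|_{B'}$ at $Y_*$. If $\rho_1$ is small, \eqref{E:U} gives
$$|\nabla\ell|\leq C\eps a,\qquad \ell\leq-c\,\eps a\ \text{ on }\overline{B_1}.$$

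We first check that $U\geq\ell$ on $B'$. Where $|s|\geq\sqrt\eps$, we have $U>0>\ell$. On the convex set $B'\cap\{|s|\leq\sqrt\eps\}$, consider the Hessian of $U/a$ in the variables $(\xi,s)$. Its $ss$ entry is at least $1$, its $\xi\xi$ block is at least $\eps I$, and its mixed entries are $O(r_2\sqrt\eps)$. So $U$ is convex there, and again $U\geq\ell$.

Now put $\bar v=U-\ell-a^3z^2$. Then $\M\bar v\leq-a^3+C\eps a^3<0$ in $B_1$. Also $\bar v\geq U=v$ on $\del B_1$, and $\bar v\geq0=v$ on the contact set $\mathcal C$. The maximum principle in $B_1\setminus\mathcal C$ gives $v\leq\bar v$. Since $\bar v(Y_*)=0$ and $v\geq0$ on $B'$, the claim follows.

Thus $v^2$ vanishes on an interval of the given segment, and it is positive at the two ends. So it cannot be analytic near every point of the segment. It is analytic near the points where $v>0$.
\end{proof}

\begin{lemma}\label{lemma:cell}
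Put $w'=\chi v+(1-\chi)\widehat W$, with $\chi$ as in Section \ref{sec:necks}. There is a metric $g'$ over the cell, with $g'-g^{(1)}$ negligible and compactly supported in the base, such that $g'=\delta$ over $B_{1/2}$ and the graphs of $\pm w'$ are $g'$-minimal outside $B_{1/4}$.
\end{lemma}

\begin{proof}
By \eqref{E:U} and Lemma \ref{lemma:membrane}(a), $w'/a-\Theta$ is negligible on $B_4\setminus B_{1/4}$. Put
$$A_0=\Big(\frac\chi{\sqrt{1+|\nabla w'|^2}}+1-\chi\Big)I .$$
Let $f=\Div(A_0\nabla w')$ outside $B_{1/4}$, and extend it by zero. Then $f$ is even in $z$ and supported in $\overline{B_{3/4}}\setminus B_{1/2}$, and $f/a$ is negligible.

Let $J=\int_0^zf(\xi,s,z')\,dz'$. This vanishes on $B_{1/2}$ and wherever $|\xi|^2+s^2\geq9/16$. Let $\beta(z)$ be an even cut-off, equal to $1$ for $|z|\leq2$ and to $0$ for $|z|\geq3$. Both $J$ and $\del_zw'$ are odd in $z$. Outside $B_{1/2}$, the quotient $\del_zw'/(az)$ is close to $-2$ and has bounded derivatives. Hence $e=-\beta J/\del_zw'$ is smooth and negligible, and it vanishes on $B_{1/2}$.

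With $A'=A_0+e\,e_z\otimes e_z$ we obtain
$$\Div(A'\nabla w')=f-\del_z(\beta J)=-J\,\del_z\beta .$$
The right-hand side is supported where $|z|\geq2$ and $|s|\leq3/4$, and there $w'\leq-a$. So it equals $b'w'$ with $b'$ negligible. Take $g'=G[w',A',b']$, extended by $\delta$ over $B_{1/2}$, and apply Lemma \ref{lemma:linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Return to the original coordinates. Let $w_N$ equal $w'$ in each cell of index at most $N$, and $w$ elsewhere. Let $\chi_0$ equal $1$ on $[-1,1]$ and be supported in $(-2,2)$. Define
$$g_N=g^{(2)}+\sum_{\text{cells}}\chi_0(k^9t)\,(g'-g^{(1)}).$$
The terms of the sum are negligible and have disjoint supports, so the family $g_N$ is bounded. By \eqref{E:slab}, the sum does not affect the graphs of $\pm u_N$, and $g_N=g'$ near the graphs of $\pm w_N$ over each cell.

Restrict to $B^4_\rho$ with $\rho$ small. By \eqref{E:small}, Lemma \ref{lemma:membrane}(a) and Lemma \ref{lemma:saddle}, we have $|g_N(0)-\delta|\leq\eps$ and the Lipschitz constants are at most $\eps$, provided $k_0$ was chosen large and $\rho$ is small. (Here $\eps$ is again the constant in the statement.) Let $\Gamma_N$ be the union of the sets $\Gamma$ of Lemma \ref{lemma:membrane}(b) over all balls $B_p$ and all cells. Only finitely many of these meet $B^4_\rho$. Each has finite $\H^2$-measure there; when $d=3$ it is the product of a line with a set of finite $\H^1$-measure. This proves (b) and (c) for $N<\infty$.

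Now let $N\to\infty$. Along a subsequence, the $g_N$ converge smoothly. For each pole, the data $U_1,U_2$ of Lemma \ref{lemma:neck} range over a compact set, so by a diagonal argument we may assume that they converge. By Lemma \ref{lemma:membrane}(c), the corresponding necks converge to the solution for the limiting data. In the central ball $B_{1/2}$ of a cell of index $k$, the function $w_N$ does not depend on $N\geq k$. Everywhere else the sheets satisfy uniform bounds on all derivatives, so they converge smoothly along a further subsequence. This proves (a).

The balls and cells accumulate only at the line $Z$. So (b) and (c) hold for $N=\infty$, with $\Gamma_\infty$ the union of $Z$ and countably many sets given by Lemma \ref{lemma:membrane}(b).

It remains to prove (d). Over the central ball of a cell, and near $\{t=0\}$, the metric $g_\infty$ is Euclidean and $V_\infty$ is the sum of the graphs of $\pm v$. Let $Y$ be a point given by Lemma \ref{lemma:branch}. Suppose that $V_\infty\times\R^m$ were a sum of smooth minimal hypersurfaces near a point over $(Y,0)$. These would be two analytic graphs $f_1$ and $f_2$, and then $v^2=(f_1^2+f_2^2)/2$ would be analytic near $Y$. This is a contradiction.

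Hence, in each cell, $\sing_*(V_\infty)$ projects onto a disc of radius $\rho_1r_2/\Lambda$ in the $x$-plane. The corresponding statement holds for the product with $\R^m$.

Fix $r>0$. For all large $k$, we count the cells of index $k$ which lie in $B^4_r$. There are at least $ck^2$ choices of $\hat x_0$, at least $ck^2$ choices of $\eta_{0,1}$, and at least $cr\Lambda$ choices of $\eta_{0,2}$. Projections do not increase Hausdorff measure, so these cells contribute at least
$$c\,r\,k^4\Lambda\cdot\Lambda^{-2}=\frac{c\,r}{k}$$
to the $\H^2$-measure of $\sing_*(V_\infty)$. They contribute at least $c\,r^{1+m}/k$ to the $\H^{2+m}$-measure of $\sing_*(V_\infty\times\R^m)$ over $B^4_r\times B^m_r$. The cells are disjoint and $\sum_k1/k=\infty$, which proves (d).
\end{proof}

\end{document}
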